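\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hl}{\hat\lambda}

\begin{document}

\title{Optimal arrangement of many targets in a deterministic scale-free graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a random walk on the deterministic scale-free graph of Barab\'asi,
Ravasz and Vicsek, when $k$ of its $N$ nodes host a static target. The mean
first-passage time (MFPT), averaged over the starting point, has so far been
calculated for particular arrangements; here we optimize it over all of them.
For every $k=o(N)$ we construct an arrangement whose MFPT is minimal up to a
factor $1+o(1)$, and which is exactly minimal for the continuous-time walk with
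unit rates. For $1\ll k\ll N$ the minimum is asymptotic to
$\Psi(\log_3(N/k))\,(N/k)^{\theta_0}$, where $\theta_0=1-\log2/\log3$ and $\Psi$
is an explicit, non-constant periodic function. The slowest arrangement has MFPT
of order $N/k^{1-\theta_0}$, and every order between the two extremes occurs.
\end{abstract}

\maketitle

\section{Introduction}

The rate of a diffusion-limited process is often set by the time a walker needs
to meet an absorbing site \cite{redner,montroll}. On an inhomogeneous substrate
this time depends strongly on where the absorbers are. It is then natural to ask
how a given number of them should be placed, and how much is lost by placing
them badly.

The deterministic scale-free graph of Ref.~\cite{brv} is a standard test case.
The mean first-passage time (MFPT) to its main hub grows as $N^{\theta_0}$, where
$N$ is the number of nodes and $\theta_0=1-\log2/\log3$ \cite{ab}. Agliari,
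Burioni and Manzotti \cite{abm} compared several central and peripheral
arrangements and found exponents between $\theta_0$ and $1$. Later, Meyer
\emph{et al.} \cite{meyer} developed exact methods for prescribed sources and
targets, and Yang and Zhang \cite{yz} obtained closed forms for four positions of
a single trap, all of the order of the general lower bound
$N/\text{degree}$ \cite{tejedor,lin}. Two symmetric arrangements of many traps
were solved on a related modular network \cite{zyl}. In these works the
arrangement is fixed in advance. On general graphs the choice of the best $k$
absorbing nodes is treated by approximation algorithms \cite{mmg,hunt}, and a
version of it is NP-hard \cite{mmg}; for diffusion in a continuum, optimal trap
densities are studied in Ref.~\cite{gk}. We know of no solution of the
optimization problem for the present graph.

Here we allow all $\binom Nk$ arrangements. Our main result
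(Theorem~\ref{th:best}) identifies the best one for every $k=o(N)$, and gives its
MFPT together with the log-periodic amplitude. One has to rank the hubs by an
explicit score, which depends on their position as well as on their degree, and
then replace certain hubs by two smaller ones. We also find the order of the
slowest arrangement (Theorem~\ref{th:range}). For $k\asymp N^\alpha$, the
exponents $\theta$ that occur in the law $\text{MFPT}\asymp N^\theta$ turn out to
be exactly those with
\begin{equation}\label{eq:exponents}
(1-\alpha)\,\theta_0\le\theta\le 1-\alpha\,(1-\theta_0).
\end{equation}
The range reported in Ref.~\cite{abm} is the section $\alpha=0$ of this region.

Section~\ref{sec:graph} describes the graph and Sec.~\ref{sec:normal}
diagonalizes its Dirichlet form. Section~\ref{sec:total} turns the MFPT into a
variational problem. The fastest and the slowest arrangements are treated in
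Secs.~\ref{sec:best} and \ref{sec:worst}, and Sec.~\ref{sec:end} concludes. The
proof of optimality is given in the Appendix. We write $q=3/2$ and
$[x]_+=\max(x,0)$. Constants implied by $O(\cdot)$ and $\asymp$ are absolute.

\section{The deterministic scale-free graph}\label{sec:graph}

The graph $\mathcal G_0$ is one node, which serves both as its main hub and as
its outermost rim. To form $\mathcal G_g$, take three copies of
$\mathcal G_{g-1}$ and link the main hub of the first to the $2^g$ outermost rims
of the other two. There are $N=3^g$ nodes and $2(3^g-2^g)<2N$ links.

We label the nodes by words of length $g$ in the letters $0,1,2$, as in
Ref.~\cite{ks}. The main hub is $H=0^g$. Every other node can be written uniquely
as
\begin{equation}
v=w\,a_1\cdots a_\ell\,0^h,\qquad a_i\in\{1,2\},\quad \ell\ge1,
\end{equation}
where $w$ is empty or ends in $0$. We call $h$ the \emph{generation} and $\ell$
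the \emph{depth} of $v$, and give $H$ generation $g$. Nodes with $h=0$ are
\emph{rims} and the others are \emph{hubs}. The \emph{outer hubs} of $v$ are
\begin{equation}
o_j(v)=w\,a_1\cdots a_{j-1}\,0\cdots0,\qquad j=1,\dots,\ell .
\end{equation}
For $j\ge2$ the hub $o_j$ has depth $j-1$, and its own outer hubs are
$o_1,\dots,o_{j-1}$. The links of $\mathcal G_g$ are precisely those between a
rim and its outer hubs. A rim therefore has degree $\ell$, and a hub has degree
$2^{h+1}-2$.

The \emph{module} $\cM_v$ consists of the $3^h$ words that begin with
$wa_1\cdots a_\ell$. It is a copy of $\mathcal G_h$, and $2^h$ links join it to
each outer hub of $v$. If $v\ne H$ is a hub, $\cM_v\setminus\{v\}$ splits into
the modules of its \emph{children}:
\begin{itemize}
\item two of generation $h-1$ and depth $\ell+1$, whose outer hubs are $v$ and
those of $v$;
\item two of each generation $j\le h-2$ and depth $1$, whose only outer hub is
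$v$.
\end{itemize}
The main hub has two children of depth $1$ in each generation $j\le g-1$.
Counting words, the number of nodes of generation $h$ and depth $\ell$ is
\begin{equation}\label{eq:count}
N\,3^{-h-1}(2/3)^\ell\quad(\ell<g-h),\qquad N\,3^{-h}(2/3)^\ell\quad(\ell=g-h).
\end{equation}
For $1\le h\le g$, the set $\cD_h$ of hubs of generation at least $h$ has
$3^{g-h}$ elements.

\section{Normal coordinates}\label{sec:normal}

For a function $f$ on the nodes, let $\cE(f)$ be the sum of $[f(x)-f(y)]^2$ over
the links. For $v\neq H$ put
\begin{equation}
\xi_v=f(v)-\frac1\ell\sum_{j=1}^\ell f(o_j(v)).
\end{equation}
We use the Helmert decomposition of a sum of squares (see, e.g.,
Ref.~\cite{welford}). If $\bar u_j$ is the mean of $u_1,\dots,u_j$, then
\begin{equation}
\sum_{j=1}^\ell(u_j-y)^2=\ell\,(y-\bar u_\ell)^2
+\sum_{j=1}^{\ell-1}\frac{j}{j+1}\,(u_{j+1}-\bar u_j)^2 .
\end{equation}
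Apply this to the links of each rim $r$, with $y=f(r)$ and $u_j=f(o_j(r))$. A hub
$v\ne H$ occurs as $o_{j+1}(r)$, with $j\ge1$, for exactly $2^h$ rims, and $j$ is
then its depth. Hence
\begin{equation}\label{eq:diag}
\cE(f)=\sum_{v\ne H}c_v\,\xi_v^2,\qquad
c_v=\frac{2^h\ell}{\ell+1}\ \ \text{(hubs)},\qquad c_v=\ell\ \ \text{(rims)}.
\end{equation}
Conversely,
\begin{equation}\label{eq:inverse}
f(x)=f(H)+\sum_{v\ne H}b_v(x)\,\xi_v .
\end{equation}
Here $b_v$ vanishes outside $\cM_v$. It equals $1$ at $v$ and on the modules of
the children of depth $1$, and $1/(\ell+1)$ on the modules of the other two
children. Thus $\sum_xb_v(x)=c_vs_v/3$, where $s_v=q^h(\ell+3)/\ell$ for hubs and
$s_v=3/\ell$ for rims. Completing squares gives
\begin{equation}\label{eq:square}
6\sum_xf(x)-\cE(f)=6Nf(H)+\sum_{v\neq H}\left[\sigma_v-c_v(\xi_v-s_v)^2\right].
\end{equation}
We call $\sigma_v=c_vs_v^2$ the \emph{score} of $v$. It equals $9/\ell$ for a
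rim, and for a hub
\begin{equation}\label{eq:score}
\sigma_v=\Big(\frac92\Big)^{h}\varphi_\ell,\qquad
\varphi_\ell=\frac{(\ell+3)^2}{\ell(\ell+1)}=1+\frac9\ell-\frac4{\ell+1}.
\end{equation}
The factor $\varphi_\ell$ decreases from $8$ to $1$. The score therefore
decreases from a hub to any hub among its children, but a hub can outscore one of
twice its degree.

\section{Total first-passage time}\label{sec:total}

Let $A$ be a set of $k\ge1$ targets, and let $t_x(A)$ be the mean time a simple
random walk from $x$ takes to reach $A$. As in Ref.~\cite{abm}, the MFPT is
\begin{equation}
\tau(A)=\frac{T(A)}{N-k},\qquad T(A)=\sum_xt_x(A).
\end{equation}
Let $\mathbf L_A$ be the Laplacian matrix with the rows and columns of $A$
deleted, and let $d$ be the vector of degrees. Put
$\psi=\mathbf L_A^{-1}\mathbf 1$, extended by $0$ on $A$. Since
$t=\mathbf L_A^{-1}d$, we have $T(A)=\sum_xd_x\psi(x)$. We also define
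\begin{equation}\label{eq:Phi}
\Phi(A)=\sum_x\psi(x)=\cE(\psi)
=\frac19\max_{f|_A=0}\Big[6\sum_xf(x)-\cE(f)\Big].
\end{equation}
This is the total first-passage time of the continuous-time walk that crosses
each link at unit rate. Clearly $\Phi\le T$, and both decrease when targets are
added.

Call $A$ \emph{closed} if it contains $H$ and the outer hubs of all its other
elements. For such a set, $f|_A=0$ is equivalent to $f(H)=0$ and $\xi_v=0$ on
$A\setminus\{H\}$. By Eq.~(\ref{eq:square}),
\begin{equation}\label{eq:closed}
9\,\Phi(A)=\sum_{v\notin A}\sigma_v\qquad(A\text{ closed}).
\end{equation}
With Eq.~(\ref{eq:count}), this gives $\Phi(\cD_h)\asymp Nq^h$.

Next we show that, for every nonempty $A$,
\begin{equation}\label{eq:compare}
|T(A)-4\Phi(A)|=O\big(\sqrt{N\Phi(A)}+N^{-\theta_0}\Phi(A)\big).
\end{equation}
Give the link from a rim $r$ to $o_j(r)$ the weight $J_1=3$ if $j=1$, and
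$J_j=-1$ otherwise. The weights at a rim add up to $4-\ell$. At a hub $v\ne H$
they add up to $3(2^h-2)-2^h=d_v-4$, and at $H$ to $d_H-4+2^{g+2}$. Therefore
\begin{equation}
T-4\Phi=\sum_{r,j}J_j\,[\psi(o_j(r))-\psi(r)]-2^{g+2}\psi(H).
\end{equation}
By the Cauchy--Schwarz inequality the sum is at most $\sqrt{18N\Phi}$ in absolute
value. Summing Eq.~(\ref{eq:inverse}) over $x$ and using the same inequality
gives $0\le N\psi(H)\le\Phi+\sqrt{\Phi\,\Phi(\{H\})}$. Since
$\Phi(\{H\})=O((9/2)^g)$ and $2^g/N=N^{-\theta_0}$, Eq.~(\ref{eq:compare})
follows.

As a check, Eqs.~(\ref{eq:count}) and (\ref{eq:closed}) give
$9\Phi(\{H\})\sim\frac53(9/2)^g\sum_\ell(4/9)^\ell\varphi_\ell=8(9/2)^g$. So
$\tau(\{H\})\sim\frac{32}9q^g$, as found in Ref.~\cite{ab}.

\section{Targets on optimal nodes}\label{sec:best}

\subsection{The arrangement}

Following the Lagrange multiplier method for discrete problems \cite{everett}, we
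charge a price $\Lambda$ per target and minimize $9\Phi(A)+\Lambda|A|$. Write
\begin{equation}
\Lambda=\lambda\,(9/2)^n,\qquad \tfrac92\le\lambda<\tfrac{81}4,\qquad
\hl=\min(\lambda,16-\lambda),
\end{equation}
with $n$ an integer, and define
\begin{equation}\label{eq:rho}
\rho_\ell=\frac{(5\ell+23)^2}{(\ell+1)(5\ell+1)}
=5+\frac{200\ell+524}{(\ell+1)(5\ell+1)} .
\end{equation}
This sequence decreases to $5$, and $\rho_{14}>8>\rho_{15}$. The arrangement
$A(\Lambda)$ is built in two steps.
\begin{enumerate}
\item[(i)] Put a target on $H$ and on every hub with $\sigma_v>\Lambda$.
\item[(ii)] For every hub $v\ne H$ of generation $n+2$ with $\rho_\ell<\hl$,
remove the target from $v$ and make sure that its two children of generation $n$
are targets.
\end{enumerate}
When $\sigma_v=\Lambda$ or $\rho_\ell=\hl$, either choice is allowed, separately
for each hub. Step (ii) acts only if $5<\lambda<11$, and only on hubs of depth at
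least $15$.

\begin{proposition}\label{pr:cost}
There is an absolute constant $n_0$ with the following property. If $n\ge n_0$
and $\Lambda\le8(9/2)^{g-1}$, then $A(\Lambda)$ minimizes $9\Phi(A)+\Lambda|A|$
over all nonempty sets of nodes. The minimum is
\begin{equation}\label{eq:cost}
C(\Lambda)=\Lambda+\sum_{v\ne H}\min(\sigma_v,\Lambda)
-\Big(\frac92\Big)^n\sum_{v\ne H:\ h=n+2}[\hl-\rho_\ell]_+ .
\end{equation}
\end{proposition}

The proof is in the Appendix. Now let $\Lambda$ decrease from $8(9/2)^{g-1}$,
where $\{H\}$ is an allowed choice. The arrangement changes only at ties, and
each single change adds exactly one target. Indeed, a threshold crossing adds one
hub. At $\lambda=16-\rho_\ell>8$ a hub is replaced by two children, and at
$\lambda=\rho_\ell<8$ it is restored while the children stay. Moreover,
\begin{equation}\label{eq:sandwich}
\cD_{\min(n+3,g)}\subset A(\Lambda)\subset\cD_n .
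\end{equation}
Hence, for every $1\le k\le\varepsilon N$ with $\varepsilon=3^{-n_0-3}$, the rule
produces a set $A_k$ of exactly $k$ targets, at a price for which
$3^n\asymp N/k$.

\subsection{The minimal MFPT}

For $\Lambda>0$ and $p>0$ define
\begin{eqnarray}
W(\Lambda)&=&\sum_{h\in\mathbb Z}\sum_{\ell\ge1}3^{-h-1}\Big(\frac23\Big)^\ell
\min\Big\{\Big(\frac92\Big)^h\varphi_\ell,\Lambda\Big\}
-\frac{q^n}{27}\sum_{\ell\ge15}\Big(\frac23\Big)^\ell[\hl-\rho_\ell]_+ ,
\label{eq:W}\\
w(p)&=&\frac49\,\sup_{\Lambda>0}\,[W(\Lambda)-\Lambda p].
\end{eqnarray}
Since $W(9\Lambda/2)=qW(\Lambda)$, we have $w(p/3)=q\,w(p)$. As $q=3^{\theta_0}$,
it follows that $\Psi(y)=q^{-y}w(3^{-y})$ has period $1$. It is positive, and it
is continuous because $w$ is finite and convex.

\begin{theorem}\label{th:best}
Let $1\le k\le\varepsilon N$.
\begin{enumerate}
\item[(a)] The set $A_k$ minimizes $\Phi$ among all sets of $k$ nodes, and
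$\Phi(A_k)\asymp N(N/k)^{\theta_0}$.
\item[(b)] $\displaystyle\min_{|A|=k}\tau(A)
=\big[1+O\big((k/N)^{\theta_0/2}\big)\big]\,\tau(A_k)$.
\item[(c)] If $k\to\infty$ and $k/N\to0$, then
\begin{equation}\label{eq:main}
\min_{|A|=k}\tau(A)=[1+o(1)]\;\Psi\Big(\log_3\frac Nk\Big)
\Big(\frac Nk\Big)^{\theta_0}.
\end{equation}
\end{enumerate}
\end{theorem}

\emph{Proof.} All sets of $k$ nodes pay the same price, so
Proposition~\ref{pr:cost} gives the first claim in (a). The second follows from
Eq.~(\ref{eq:sandwich}) and $\Phi(\cD_h)\asymp Nq^h$. By (a), the relative error
in Eq.~(\ref{eq:compare}) is $O((k/N)^{\theta_0/2})$ for every set of $k$ nodes,
which proves (b).

For (c), insert Eq.~(\ref{eq:count}) into Eq.~(\ref{eq:cost}) and divide by
$Nq^n$. The hubs of generation $n+m$ and depth $\ell$ contribute at most
$(2/3)^\ell\min(8q^m,21\cdot3^{-m})$ to the first sum, and this bound is
summable. The rims and $H$ contribute $O(q^{-n}+3^{n-g})$. By dominated
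convergence, $C(\Lambda)=[1+o(1)]NW(\Lambda)$ as $n\to\infty$ and
$g-n\to\infty$, uniformly in $\lambda$.

Proposition~\ref{pr:cost} gives $9\Phi(A_k)\ge C(\Lambda)-\Lambda k$ at every
allowed price, with equality at the price that defines $A_k$. That price has
$3^n\asymp N/k$. Because $W(\Lambda)\asymp q^n$, the supremum defining $w(k/N)$
can also be restricted to $3^n\asymp N/k$. Hence
$4\Phi(A_k)/N=[1+o(1)]\,w(k/N)$, and Eq.~(\ref{eq:compare}) completes the proof.
$\square$

\subsection{Comparison with ranking by degree}

By Eq.~(\ref{eq:score}), $\sum_\ell(2/3)^\ell\varphi_\ell=6+3\ln3$. For the
$k=3^{g-n}$ hubs of highest degree, with $n$ and $g-n$ large,
Eq.~(\ref{eq:closed}) then gives
\begin{equation}
\tau(\cD_n)\sim\tfrac89(2+\ln3)\,q^n\approx2.754\,q^n .
\end{equation}
For this $k$ the maximizing price is $8(9/2)^{n-1}$, and the optimal amplitude is
\begin{equation}
\Psi(0)=\tfrac89(2+\ln3)
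-\frac8{243}\sum_{\ell\ge8}\Big(\frac23\Big)^\ell\Big(8-\frac92\varphi_\ell\Big)
-\frac8{729}\sum_{\ell\ge15}\Big(\frac23\Big)^\ell(8-\rho_\ell)\approx2.751 .
\end{equation}
So $\cD_n$ is close to optimal, but it is not asymptotically optimal. The last
term is the effect of step (ii). Although small, it shows that no closed
arrangement attains the minimum asymptotically, since by Eq.~(\ref{eq:closed})
step (i) alone is optimal among closed sets.

For $k\sim\frac53\,3^{g-n}$ the rule selects, up to $o(k)$ nodes, $\cD_n$
together with the hubs of generation $n-1$ and depth $1$. This gives
\begin{equation}
\min\tau\sim\Big(\frac{304}{243}+\frac89\ln3\Big)q^n\approx2.228\,q^n ,
\end{equation}
which corresponds to $\Psi\approx2.69$. In particular $\Psi$ is not constant.
Ranking hubs by degree, with ties broken at random, gives on average
$\frac{64}{81}(2+\ln3)q^n\approx2.448\,q^n$ for the same $k$, about $10\%$ more.

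\section{Targets on clustered nodes}\label{sec:worst}

We now turn to slow arrangements. Put $\nu=1-\theta_0=\log2/\log3$.

\begin{theorem}\label{th:range}
There are constants $c_1,c_2>0$ such that every set of $k\le N/3$ targets
satisfies
\begin{equation}\label{eq:range}
c_1\,(N/k)^{\theta_0}\le\tau(A)\le c_2\,N/k^{\nu}.
\end{equation}
For every $t$ between $(N/k)^{\theta_0}$ and $N/k^\nu$ there is a set of $k$
targets with $\tau(A)\asymp t$.
\end{theorem}

\emph{Proof.} The lower bound follows from $T\ge\Phi$ and
Theorem~\ref{th:best}(a) if $k\le\varepsilon N$, and from $\tau\ge1$ otherwise.

For the upper bound, let $R(H,A)$ be the effective resistance between $H$ and
$A$, taken as $0$ if $H\in A$. The standard bound
$t_H(A)\le R(H,A)\sum_xd_x$ \cite{lp} and the inequality
$t_x(A)\le t_x(H)+t_H(A)$ give
\begin{equation}\label{eq:viaH}
\tau(A)=O\big(N^{\theta_0}+N\,R(H,A)\big).
\end{equation}
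We estimate $R$ by the usual energy method. If $f(H)=0$ and $f|_A=1$, then
Eqs.~(\ref{eq:diag}) and (\ref{eq:inverse}) and the Cauchy--Schwarz inequality
give
\begin{equation}
k^2=\Big(\sum_{x\in A}f(x)\Big)^2\le\cE(f)\sum_{v\ne H}\frac{|A\cap\cM_v|^2}{c_v}
\le\cE(f)\;k\sum_{h\ge0}2^{1-h}\min(k,3^h)\le10\,k^{2-\nu}\,\cE(f).
\end{equation}
We used $c_v\ge2^{h-1}$ and the fact that modules of equal generation are
disjoint. By the Dirichlet principle $R(H,A)\le10k^{-\nu}$, which proves
Eq.~(\ref{eq:range}).

Two families of arrangements cover the whole range. For the first, take a node
$v$ of depth $1$ and generation $h$, with $k\le3^h\le N/3$. Put one target on $v$
and the others anywhere in $\cM_v$. At most one module of each generation
$j\ge h$ contains $v$, so the same argument gives
$R(H,v)\le\sum_{j\ge h}2^{1-j}$. Hence $\tau=O(N2^{-h})$. Conversely, only $2^h$
links leave $\cM_v$. Using a multiple of the indicator of its complement in
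Eq.~(\ref{eq:Phi}) gives $T\ge\Phi\ge(N-3^h)^22^{-h}$. Thus
$\tau\asymp N2^{-h}$, which covers the orders from $N/k^\nu$ down to
$N^{\theta_0}$.

For the second, take $h\le g$ with $3^{g-h}\le k$. Put targets on $\cD_h$, and
put the remaining ones in one of the two modules of generation $g-1$. Then
$T(A)\le T(\cD_h)=O(Nq^h)$. The union of $\cD_h$ with that module is a closed set
containing $A$. For $h\ge2$ it misses at least $\frac23\,3^{g-h}$ hubs of
generation $h-1$, so Eq.~(\ref{eq:closed}) bounds $T(A)$ below by a constant
times $Nq^h$. For $h=1$ it is enough that $\tau\ge1$. Thus $\tau\asymp q^h$,
which covers the orders from $N^{\theta_0}$ down to $(N/k)^{\theta_0}$.
$\square$

Setting $k\asymp N^\alpha$ gives Eq.~(\ref{eq:exponents}).

\section{Conclusions}\label{sec:end}

We have determined the most effective arrangement of $k=o(N)$ targets on the
deterministic scale-free graph. Apart from an explicit exchange, it consists of
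the hubs with the largest score $(9/2)^h(\ell+3)^2/[\ell(\ell+1)]$. Because of
the exchange the sets $A_k$ are not nested: as $k$ grows, some hubs gain a
target, lose it and gain it again. The optimal MFPT obeys Eq.~(\ref{eq:main}),
and the slowest and fastest arrangements differ by a factor of order
$(N/k)^{\nu}k^{\theta_0}$.

The optimality of $A_k$ is exact for the continuous-time walk and asymptotic for
the discrete-time walk. The exact discrete-time minimizer at finite $N$, and the
amplitude of the slowest arrangement, remain open.

\appendix
\section{Proof of Proposition~\ref{pr:cost}}

\subsection{Recursion on modules}

We count generations from $n$, writing $m=h-n$. We measure $f$ in units of $q^n$,
and energies and prices in units of $(9/2)^n$. The price becomes $\lambda$, and
for hubs the formulas for $c_v$ and $s_v$ hold with $m$ in place of $h$.

Take a module $\cM_v$ of generation $m$ and depth $\ell$. Its coordinates $\xi_z$
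depend on the values at the outer hubs of $v$ only through their sum $S$. For
$S\ge0$ and $A\subset\cM_v$ define
\begin{equation}
\Gamma_A(S)=\min_{f|_A=0}\sum_{z\in\cM_v}c_z(\xi_z-s_z)^2,\qquad
P_{m,\ell}(S)=\max_{A\subset\cM_v}\,[\Gamma_A(S)-\lambda|A|].
\end{equation}
By Eq.~(\ref{eq:square}), $P_{m,\ell}$ is the largest net saving that targets in
the module can produce. Note that $\Gamma_\emptyset=0$.

Let $v$ be a hub and $f(v)=u$. Its term is $c(u-x)^2$, with
$c=2^m\ell/(\ell+1)$ and $x=[S+q^m(\ell+3)]/\ell$. Put
\begin{equation}
\sigma_{m,\ell}(S)=cx^2=\frac{2^m[S+q^m(\ell+3)]^2}{\ell(\ell+1)},\qquad
Q_m(u)=2\sum_{j\le m-2}P_{j,1}(u).
\end{equation}
The best saving with $v\in A$ is
\begin{equation}
P^\bullet_{m,\ell}(S)=\sigma_{m,\ell}(S)-\lambda+2P_{m-1,\ell+1}(S)+Q_m(0).
\end{equation}
For any $u\ge0$, the best saving with $v\notin A$ is at most
\begin{equation}
U_{m,\ell}(S,u)=c(u-x)^2+2P_{m-1,\ell+1}(S+u)+Q_m(u).
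\end{equation}
So $P^\bullet\le P\le\max(P^\bullet,U)$, and the proof consists in choosing $u$
well. Define
\begin{equation}
Y_{m,\ell}(S)=\frac{2^m(S^2+6q^mS)}{\ell}-P_{m,\ell}(S),\qquad
K_m(u)=2\cdot3^mu-2^mu^2-Q_m(u)+Q_m(0).
\end{equation}
Expanding the squares gives
\begin{eqnarray}
P^\bullet_{m,\ell}(S)-U_{m,\ell}(S,u)&=&K_m(u)-\lambda
+2\,[Y_{m-1,\ell+1}(S+u)-Y_{m-1,\ell+1}(S)],\label{eq:diff}\\
\frac{2^m(S^2+6q^mS)}{\ell}-\sigma_{m,\ell}(S)&=&
\frac{2^m(S^2+4q^mS)}{\ell+1}-\sigma_{m,\ell}(0).\label{eq:id}
\end{eqnarray}
We use three facts.

(F1) \emph{If $K_m(u)\ge\lambda$ for some $u\ge0$, then
$P_{m,\ell}=P^\bullet_{m,\ell}$ for all $\ell\ge1$ and $S\ge0$.} By
Eq.~(\ref{eq:diff}) it suffices that $Y$ be nondecreasing. Give every outer hub
the value $S/\ell$, and apply the computation of Sec.~\ref{sec:normal} to the
links incident to the module. In the original units it shows that
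$2^h(S^2+6q^hS)/\ell-\Gamma_A(S)$ equals, up to a constant,
\[
\max_{f|_A=0}\Big[6\sum_{z\in\cM_v}f(z)-\cE_{\rm int}(f)
-\ell\sum_rf(r)^2+2S\sum_rf(r)\Big].
\]
Here $\cE_{\rm int}$ counts the links inside the module, and $r$ runs over the
rims linked to the outer hubs. Replacing $f$ by $|f|$, we may assume $f\ge0$. The
maximum is therefore nondecreasing in $S$ for every $A$, and so is $Y$.

(F2) \emph{If $P_{m,\ell}$ is replaced by $P^\bullet_{m,\ell}$ in the definition
of $Y_{m,\ell}$, the result is $2Y_{m-1,\ell+1}(S)$ plus a constant. If it is
replaced by $U_{m,\ell}(\cdot,u)$, the result is $2Y_{m-1,\ell+1}(S+u)$ plus a
constant.} This follows from Eqs.~(\ref{eq:id}) and (\ref{eq:diff}).

(F3) \emph{If $P_{m,\ell}=[\sigma_{m,\ell}-\lambda]_+$ at $S$ and at $S+u$, then}
\[
Y_{m,\ell}(S+u)-Y_{m,\ell}(S)\ge\frac{2^m(u^2+4q^mu)}{\ell+1}.
\]
Indeed, $P$ increases by no more than $\sigma$ does, and Eq.~(\ref{eq:id})
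applies.

\subsection{Modules without targets}

\begin{lemma}\label{le:empty}
Let $n\ge n_0$ and $S\le12$. Then $P_{m,\ell}(S)=0$ if $v$ is a rim, or if $v$ is
a hub with $\sigma_{m,\ell}(S)\le\lambda$.
\end{lemma}

\emph{Proof.} Given $A$, define $f$ from $v$ downwards by $f=0$ on $A$ and
$\xi_z=s_z$ elsewhere. Then $\Gamma_A(S)\le\sum_{z\in A}\sigma_z(S_z)$, where
$S_z\ge0$ is the sum over the outer hubs of $z$ and
$\sigma_z(S_z)=c_z(S_z/\ell_z+s_z)^2$. Each $S_z$ is largest when $A=\emptyset$.
It suffices to show that in this case $\sigma_z(S_z)\le\lambda$ for all $z$.

For hubs, we show that this quantity decreases from parent to child. The parent
has $f=x$ and $\sigma=cx^2$. A child of depth $\ell+1$ has $f=x-q^m/3>0$ and a
coefficient smaller than $2^{m-1}\le c$. A child of depth $1$ has
$\sigma\le2^{m-3}(x+16q^m/9)^2$. Since $x\ge q^m(\ell+3)/\ell$, this is less than
$cx^2$, because
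\[
648\,\ell(\ell+3)^2-(\ell+1)(25\ell+27)^2=23\ell^3+1913\ell^2+3753\ell-729>0 .
\]

For rims, note that the hypothesis forces $m\le1$. Hence $f\le
S+4\sum_{j\le1}q^j\le30$ on the hubs of the module, and a rim is linked to at
most $n+1$ of them. So $S_z=O(n)$ and
$\sigma_z(S_z)\le2^{-n}(S_z+3)^2\le9/2$ for $n\ge n_0$. $\square$

All arguments to which we apply the lemma are below $12$. A first consequence is
that
\begin{equation}\label{eq:low}
P_{j,1}(u)=0\quad\text{for all }j\le-1,\qquad\text{if }
0\le u\le\min(\lambda/3,\sqrt\lambda).
\end{equation}
Indeed, $\sigma_{j,1}(u)\le(u+8/3)^2/4$ for hubs. This is at most $\lambda$
because $(\lambda+8)/3\le2\sqrt\lambda$ for $4\le\lambda\le16$, and
$\sqrt\lambda>8/3$ for $\lambda>16$.

\subsection{Generations $m=0$ and $m=1$}

Call $S\ge0$ \emph{admissible} for depth $\ell$ if $S\le\lambda/15$, or if
$\ell\ge2$, $\lambda\ge5$ and $S\le1.3+\lambda/23$.

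\begin{lemma}\label{le:01}
(a) If $\ell\le3$ and $S\le3\ell/2$, then
$P_{0,\ell}(S)=[\sigma_{0,\ell}(S)-\lambda]_+$.

(b) If $S$ is admissible, then $P_{1,\ell}(S)=[\sigma_{1,\ell}(S)-\lambda]_+$ for
$\ell\ge2$, and $P_{1,1}(S)=P^\bullet_{1,1}(S)=\sigma_{1,1}(S)-\lambda+2P_{0,2}(S)$.
\end{lemma}

\emph{Proof.} By Lemma~\ref{le:empty} we may assume $cx^2>\lambda$. Choose
$u\in(0,x)$ with $c(u-x)^2=cx^2-\lambda$. Then
$\lambda=cu(2x-u)\ge cux\ge cu^2$, so
\[
u\le\frac{\lambda(\ell+1)}{3^m(\ell+3)},\qquad u\le\sqrt{2^{1-m}\lambda}.
\]
It follows that $Q_m(u)=Q_m(0)=0$. For $m=1$ this is Eq.~(\ref{eq:low}), and for
$m=0$ it follows from $(\sqrt{2\lambda}+16/9)^2/8\le\lambda$. If in addition
$\sigma_{m-1,\ell+1}(S+u)\le\lambda$, all children save nothing and
$U=P^\bullet=cx^2-\lambda$, as required. This last condition holds whenever
\begin{equation}\label{eq:cond}
S+\frac{\lambda(\ell+1)}{3^m(\ell+3)}+q^{m-1}(\ell+4)
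\le\sqrt{2^{1-m}\lambda(\ell+1)(\ell+2)} .
\end{equation}
At the largest allowed $S$, the left side is affine in $\lambda$ on each interval
listed below, and the right side is concave. It is thus enough to compare them at
the endpoints. Left sides are rounded up and right sides down.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$m$ & $\ell$ & $S$ & range of $\lambda$ & lower end & upper end\\ \hline
0 & 1 & $3/2$ & $[4.5,20.25]$ & $7.09<7.34$ & $14.96<15.58$\\
0 & 2 & $3$ & $[4.5,20.25]$ & $9.70<10.39$ & $19.15<22.04$\\
0 & 3 & $9/2$ & $[4.5,20.25]$ & $12.17<13.41$ & $22.67<28.46$\\
1 & 1 & $\lambda/15$ & $[8,20.25]$ & $6.87<6.92$ & $9.73<11.02$\\
1 & 2 & $1.3+\lambda/23$ & $[8,20.25]$ & $9.25<9.79$ & $12.24<15.58$\\
1 & 3 & $\lambda/15$ & $[4.5,5]$ & $8.30<9.48$ & $8.45<10$\\
1 & 3 & $1.3+\lambda/23$ & $[5,20.25]$ & $9.63<10$ & $13.69<20.12$
\end{tabular}
\end{center}
For $m=1$ and $\ell\ge3$, increasing $\ell$ by one raises the left side of
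Eq.~(\ref{eq:cond}) by at most $1+\lambda/63<2$, and the right side by at least
$\sqrt\lambda>2$. This proves (a), and it proves (b) unless $\ell\le2$ and
$\lambda<8$.

In that remaining case take $u=\lambda/6$ instead. By Eq.~(\ref{eq:low}),
$K_1(u)=6u-2u^2$. Also $S+u<3$, so (a) applies at depth $\ell+1$. Then
Eq.~(\ref{eq:diff}) and (F3) give
\[
P^\bullet-U\ge6u-2u^2+\tfrac12(u^2+4u)-\lambda=\lambda/3-\lambda^2/24\ge0 .
\]
Hence $P=P^\bullet$. For $\ell=2$ we also have $P_{0,3}(S)=0$, since
$(S+6)^2\le12\lambda$: either $S\le8/15$, or $S\le1.65$ and $\lambda\ge5$.
$\square$

\subsection{Generation $m=2$}

\begin{lemma}\label{le:2}
For all $\ell\ge1$ and $0\le S\le\lambda/23$,
\begin{equation}
P_{2,\ell}(0)=P^\bullet_{2,\ell}(0)+[\hl-\rho_\ell]_+,\qquad
Y_{2,\ell}(S)-Y_{2,\ell}(0)\ge\frac{4(S^2+6S)}{\ell+2}.
\end{equation}
If $\hl\ge\rho_\ell$, then $P_{2,\ell}(0)$ is attained by the two children of
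generation $0$ alone.
\end{lemma}

\emph{Proof.} For $\lambda\le25/2$ and $1\le u\le3/2$, Eq.~(\ref{eq:low}) and
Lemma~\ref{le:01}(a) give $Q_2(u)-Q_2(0)=(u+4)^2-2\max(\lambda,8)$. Therefore
\begin{equation}\label{eq:K2}
K_2(u)-\lambda=10u-5u^2-\hl .
\end{equation}

\emph{Case $\lambda\le5$ or $\lambda\ge11$.} Here $\hl\le5<\rho_\ell$. If
$\lambda\le25/2$, then $K_2(1)\ge\lambda$ by Eq.~(\ref{eq:K2}). If
$\lambda>25/2$, take $u=\min(9/4,\sqrt{2\lambda}-4)$. Then
$\sigma_{0,1}(u)\le\lambda$, so $K_2(u)=18u-4u^2$. This is at least $\lambda$,
because it equals $81/4$ at $u=9/4$ and exceeds $(u+4)^2/2$ on $[1,9/4]$. By
(F1), $P_{2,\ell}=P^\bullet_{2,\ell}$. The bound on $Y$ follows from (F2), (F3)
and Lemma~\ref{le:01}(b).

\emph{Case $5<\lambda<11$.} Take $u=1.3$ for $\ell\le14$, and
$u=(5\ell+23)/(5\ell+1)\in(1,1.3)$ for $\ell\ge15$. Both $S$ and $S+u$ are
admissible for depth $\ell+1$. Put
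\[
\beta=\sigma_{1,\ell+1}(0)=4.5+\frac{22.5+40.5/(\ell+1)}{\ell+2},
\]
\[
I(u)=10u-5u^2+\frac{4(u^2+9u)}{\ell+1},\qquad
I'(u)=10u-5u^2+\frac{4(u^2+6u)}{\ell+2}.
\]
Lemma~\ref{le:01}(b) and Eqs.~(\ref{eq:diff}), (\ref{eq:id}) and (\ref{eq:K2})
give
\begin{equation}\label{eq:two}
P^\bullet_{2,\ell}(0)-U_{2,\ell}(0,u)
=\min\big\{I(u)+2[\beta-\lambda]_+,\ I'(u)+2[\lambda-\beta]_+\big\}-\hl .
\end{equation}

For $\ell\le14$ we have $I(u)=4.55+53.56/(\ell+1)>8\ge\hl$. For $\ell\ge15$ the
chosen $u$ maximizes $I$, and $I(u)=\rho_\ell$.

Next, for $\ell\le14$ we have $I'(u)=4.55+37.96/(\ell+2)$. This exceeds $8$ if
$\ell=1$, and exceeds $\beta$ if $\ell\ge2$. For $\ell\ge15$ we have
$I'(u)\ge4.55+28/(\ell+2)>\beta$. In all cases the second entry of the minimum is
at least $\min(8,\lambda)\ge\hl$. Hence
\begin{equation}\label{eq:U0}
U_{2,\ell}(0,u)\le P^\bullet_{2,\ell}(0)+[\hl-\rho_\ell]_+ .
\end{equation}

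Suppose $\hl\ge\rho_\ell$. Then $\ell\ge15$ and $\lambda\ge\rho_\ell>\beta$, so
$P^\bullet_{2,\ell}(0)=\sigma_{2,\ell}(0)-\lambda+2[8-\lambda]_+$. The two
children of generation $0$ alone save
\begin{equation}\label{eq:exchange}
\min_y\big[c(y-x)^2+(y+4)^2\big]-2\lambda
=P^\bullet_{2,\ell}(0)+\hl-\max_yI(y)=P^\bullet_{2,\ell}(0)+\hl-\rho_\ell .
\end{equation}
Together with Eq.~(\ref{eq:U0}), this proves the formula for $P_{2,\ell}(0)$ and
the last claim.

Finally, $Y_{2,\ell}(S)$ is at least the smaller of the two functions described
in (F2). At $S=0$ both are at least $Y_{2,\ell}(0)$, by Eq.~(\ref{eq:U0}). By
(F3), both increase by at least $4(S^2+6S)/(\ell+2)$ between $0$ and $S$.
$\square$

\subsection{Generations $m\ge3$}

\begin{lemma}\label{le:high}
For every $m\ge3$ there is $u\ge0$ with $K_m(u)\ge\lambda$.
\end{lemma}

\emph{Proof.} Put
\[
\eta_m=\sum_{i=1}^{m-1}\frac{2^i}{i},\qquad F_m=3(1+\eta_m),\qquad
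D_m=2^{m+1}-2-\eta_m .
\]
For $m=3,\dots,7$ the pairs $(F_m,D_m)$ are
\[
(15,10),\quad(23,\tfrac{70}3),\quad(35,\tfrac{154}3),\quad
(\tfrac{271}5,\tfrac{1634}{15}),\quad(\tfrac{431}5,\tfrac{3394}{15}).
\]
For $m\ge8$ we have $1+\eta_m\ge2^m/(m-1)$, so
$F_m^2/D_m\ge4.5\cdot2^m/(m-1)^2$. In every case $F_m^2/D_m\ge45/2$.

Take $u=\lambda/F_m$. Then $u\le\lambda/15$, and $u\le\lambda/23$ if $m\ge4$.
Write $\Delta Z=Z(u)-Z(0)$ for any function $Z$. By Eq.~(\ref{eq:low}) and the
definition of $Y$,
\[
K_m(u)=6u-(2^{m+1}-2)u^2+2\sum_{j=0}^{m-2}\Delta Y_{j,1}.
\]
We argue by induction on $m$. For $2\le j\le m-2$, the induction hypothesis,
(F1), (F2) and Lemma~\ref{le:2} give
\[
\Delta Y_{j,1}=2^{j-2}\Delta Y_{2,j-1}\ge\frac{2^j(u^2+6u)}{j+1}.
\]
By Lemma~\ref{le:01} and (F2),
$\Delta Y_{1,1}=2\Delta Y_{0,2}=u^2+6u-2P_{0,2}(u)$, while
$\Delta Y_{0,1}=u^2+6u-\Delta P_{0,1}$. Therefore
\[
K_m(u)\ge2F_mu-D_mu^2-2\Delta P_{0,1}-4P_{0,2}(u).
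\]
Now put $y=\lambda/15\ge u$, and use $F_m^2/D_m\ge45/2$ and
Lemma~\ref{le:01}(a). We obtain
\[
K_m(u)-\lambda\ge15y-10y^2-\big[(y+4)^2-2\max(\lambda,8)\big]_+
-\big[\tfrac23(y+5)^2-4\lambda\big]_+ .
\]
The right side is concave in $\lambda$ on $[9/2,8]$ and on $[8,81/4]$. At
$\lambda=9/2$, $8$ and $81/4$ it exceeds $0.38$, $0.60$ and $2.02$,
respectively. It is therefore positive throughout. $\square$

\subsection{The whole graph}

The children of $H$ are the depth-$1$ children of a hub of generation
$m=g+1-n$. The restriction on $\Lambda$ means that either $m\ge3$, or $m=2$ and
$\lambda\le8$. By Eqs.~(\ref{eq:square}) and (\ref{eq:Phi}), the least cost with
$H\in A$ is
\[
\sum_{v\ne H}\sigma_v+\lambda-Q_m(0).
\]
If $H\notin A$, choosing $f(H)=u\ge0$ shows that the cost is at least
\[
\sum_{v\ne H}\sigma_v+2\cdot3^mu-Q_m(u).
\]
The second expression exceeds the first by $K_m(u)+2^mu^2-\lambda$. For $m\ge3$
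this is nonnegative with the $u$ of Lemma~\ref{le:high}. For $m=2$ and $u=1$ it
equals $9-\lambda>0$, by Eq.~(\ref{eq:K2}). So $H$ may be taken as a target.

It remains to evaluate $Q_m(0)$. By Lemma~\ref{le:high} and (F1), every hub of
generation at least $3$ may be taken as a target, so the recursion passes $S=0$
to its children. For the remaining modules, Lemmas~\ref{le:empty}--\ref{le:2} at
$S=0$ give
\[
Q_m(0)=\sum_{v\ne H}[\sigma_v-\lambda]_+
+\sum_{v\ne H\text{ of generation }2}[\hl-\rho_\ell]_+ .
\]
In the original units this is Eq.~(\ref{eq:cost}). Step (i) produces a closed
set, which by Eq.~(\ref{eq:closed}) saves the first sum. The exchanges of step
(ii) take place in disjoint modules whose outer hubs are all targets, so by
Eq.~(\ref{eq:exchange}) they save the second. Hence $A(\Lambda)$ attains the
minimum, whatever choices are made at ties. $\square$

\end{document}
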